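\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheoremstyle{slanted}{10pt}{5pt}{\slshape}{}{\bfseries}{.}{.5em}{}
\theoremstyle{slanted}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dbar}{\overline\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\allowdisplaybreaks[3]

\begin{document}

\title{Non-Scattering Energies for Arbitrarily Degenerate\\ Potentials in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-scattering energies for bounded compactly supported planar potentials which have a fixed sign near the edge of their support. No lower bound, rate of vanishing or regularity is imposed on the potential or on its support. We prove that the non-scattering energies can have a finite accumulation point only if all non-scattering waves, of all energies, have nodal lines through a single point of the edge with a common tangent. In every other case even the complex transmission eigenvalues are discrete. The same holds for acoustic scattering.

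The proof shows that non-scattering waves force a weighted Friedrichs inequality for conjugate harmonic functions, and that this inequality implies discreteness. Both steps rest on a Rellich type estimate which is uniform over all holomorphic weights.
\end{abstract}

\section{Introduction}

\subsection{Scattering theory}

Let $V\in L^\infty(\mathbb R^2)$ be real-valued, compactly supported and not almost everywhere zero. At an energy $\lambda\in\mathbb R_+$, an incident wave $w$ and the total wave $v\in H^2_{\mathrm{loc}}(\mathbb R^2)$ which it generates solve
\begin{equation}\label{waves}
\left(-\Delta-\lambda\right)w=0,\qquad\left(-\Delta+\kappa V-\lambda\right)v=0
\end{equation}
in $\mathbb R^2$, and the scattered wave $u=v-w$ is outgoing. In the \emph{Schr\"odinger case} $\kappa=1$. In the \emph{acoustic case} $\kappa=\lambda$, and we then assume that the refractive index $1-V$ is bounded from below by a positive constant. The two cases will be treated together. For the background we refer to \cite{CK}.

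\subsection{Non-scattering energies}

The number $\lambda\in\mathbb R_+$ is a non-scattering energy if the far-field pattern of $u$ vanishes for some $w\not\equiv0$. By Rellich's uniqueness theorem, this happens exactly when $u$ has compact support. We allow $w$ to be any entire solution, so that Herglotz waves and plane waves are both included.

Radial media typically have infinitely many non-scattering energies \cite{CM}, while media with corners have none \cite{BPS}. More general boundary singularities scatter every wave which does not vanish at the singular point \cite{CV,SS}. A basic question for an arbitrary medium is whether the non-scattering energies are discrete. It matters in inverse scattering, since sampling methods rely on the injectivity of the far-field operator.

\subsection{Transmission eigenvalues}

Discreteness is usually proved for the larger set of transmission eigenvalues, where $w$ is only required to exist on the scatterer. Colton, Kirsch and P\"aiv\"arinta \cite{CKP} did this for mildly degenerate potentials of one sign. Sylvester \cite{Sylvester} showed that it is enough for $V$ to have one sign and to stay away from zero near the boundary. Potentials vanishing like a power of the distance to the boundary were treated by Hickmann \cite{Hickmann} and by Serov and Sylvester \cite{SerovSylvester}; see also Nguyen and Nguyen \cite{NN}. Vesalainen \cite{V1,V2} obtained discreteness for potentials comparable to $\left\langle x\right\rangle^{-\alpha}$ or $e^{-\gamma\left\langle x\right\rangle}$ in thin unbounded domains. The survey \cite{CVsurvey} describes the present state of the theory, and names the removal of the conditions on the contrast as a long-standing open problem.

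All of these theorems require a quantitative lower bound for $\left|V\right|$, and there is a reason for this. The fourth-order equation for $u$ leads to a quadratic form whose domain is given by the condition
\[\int\frac1{\left|V\right|}\bigl|\left(\Delta+\lambda\right)u\bigr|^2<\infty.\]
Analytic perturbation theory needs this domain to be independent of $\lambda$. This is obtained from a weighted inequality, which is proved separately for each model weight and is not available for a general~$V$.

\subsection{What is done here, and how}

In the plane we dispense with the lower bound altogether. Apart from the sign condition, $V$ is just a bounded measurable function. It may vanish to infinite order, it may fluctuate between vastly different sizes at all scales, and its support may have any shape. We show that the non-scattering energies are discrete unless all the non-scattering waves share one very special nodal configuration.

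The main idea is that the existence of non-scattering waves is itself a regularity condition on $V$. We prove that it forces the inequality of Friedrichs \cite{Friedrichs} between conjugate harmonic functions to hold with the weight $\left|V\right|$. We then prove that this inequality alone suffices for a Fredholm theory. Here the weighted $L^2$-space of sources is replaced by a space of $L^1$ type, whose norm is a supremum over holomorphic weights.

Several ingredients have precedents. The Friedrichs operator of a quadrature domain has finite rank (see Putinar and Shapiro \cite{PS}), and quadrature domains are linked to non-scattering in \cite{KLSS}. Multiplying the Cauchy transform of an annihilating measure by a polynomial is a classical device in mean polynomial approximation \cite{Brennan,Thomson}. The use of large negative energies to neutralize the interior of the scatterer comes from \cite{Sylvester}.

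The result has two limitations. The method is two-dimensional and needs compact support. Also, we have not been able to decide whether accumulation can really take place in the exceptional configuration, so that discreteness under the sign condition alone remains open.

\subsection{On notation}

We identify $\mathbb R^2$ with $\mathbb C$, so that $\Delta=4\partial\dbar$. The word \emph{polynomial} means a polynomial in $z$, unless harmonic polynomials are specified. The relation $a\ll b$ means $\left|a\right|\leqslant C\left|b\right|$ for a constant $C$, which may depend on $V$ and on objects fixed in the context, and $a\asymp b$ means $a\ll b\ll a$. A set is \emph{discrete} if it has no accumulation point in $\mathbb C$.

We fix an open disc $B$ containing $\supp V$. A compactly supported scattered wave vanishes outside $B$, by analyticity. The norm of $L^p(\mathbb R^2)$ is $\left\|\cdot\right\|_p$. We write $\HH=L^2(\left|V\right|\mathrm dx)$, with
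\[\left\langle g\middle|f\right\rangle=\int\left|V\right|\overline g\,f,\qquad\left\|f\right\|^2=\int\left|V\right|\left|f\right|^2.\]

\section{The results}

\subsection{Discreteness of non-scattering energies}

We first need a substitute for the boundary of the scatterer. A point is \emph{enclosed} if it lies in a bounded open set $U$ such that, for some $c\in\mathbb R_+$, we have $\left|V\right|\geqslant c$ almost everywhere in a neighbourhood of $\partial U$. The enclosed points form an open set $E\subseteq B$, and the \emph{edge} of $V$ is the compact set
\[\Gamma=\supp V\setminus E.\]
For instance, if $V$ vanishes outside a bounded domain $D$, and is continuous and non-zero in the part of $D$ near $\partial D$, then $\Gamma\subseteq\partial D$. We say that $V$ has \emph{one sign near the edge} if $V\geqslant0$ almost everywhere in a neighbourhood of $\Gamma$, or if the same holds for $-V$. In particular, every $V\geqslant0$ and every $V\leqslant0$ qualifies.

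A number $\lambda\in\mathbb C$, non-zero in the acoustic case, is a \emph{transmission eigenvalue} if
\begin{equation}\label{transmission}
\left(\Delta+\lambda\right)u=\kappa V\left(w+u\right)
\end{equation}
for some $u\in H^2(\mathbb R^2)$ vanishing outside $B$, and some $w\in\HH\setminus0$ which is a limit in $\HH$ of entire solutions of $\left(\Delta+\lambda\right)h=0$. The multiplicity is the dimension of the space spanned by such pairs $\left\langle u,w\right\rangle$. Every non-scattering energy is a transmission eigenvalue. By Runge approximation, so is every eigenvalue of the usual interior transmission problem in a Lipschitz domain with connected complement outside which $V$ vanishes.

Since $V$ is real, the real and imaginary parts of a non-scattering wave are again non-scattering. By the theorem of Hartman and Wintner \cite{HW}, a real solution $v\not\equiv0$ of \eqref{waves} has at each point $a$ an expansion
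\begin{equation}\label{expansion}
v(z)=\Re\bigl(c\left(z-a\right)^m\bigr)+o\bigl(\left|z-a\right|^m\bigr),
\end{equation}
where $m\geqslant0$ is an integer and $c\neq0$, with $c$ real if $m=0$. The unit vectors $e$ with $\Re\left(c\,e^m\right)=0$ are the \emph{nodal directions} of $v$ at $a$. They are the tangents of the nodal lines through $a$, and there are none if $v(a)\neq0$.

We say that the non-scattering waves of $V$ are \emph{pinned} if there are a point $a\in\Gamma$ and a unit vector $e$ with the following property: at every non-scattering energy, every non-scattering incident wave vanishes at $a$, and every real non-scattering total wave has $e$ as a nodal direction at $a$.

\begin{theorem}\label{main}
Let $V$ have one sign near the edge, and suppose that its non-scattering waves are not pinned. Then the transmission eigenvalues of $V$ form a discrete set, and each has finite multiplicity.

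In particular, if the non-scattering energies of $V$ have a finite accumulation point, then its non-scattering waves are pinned.
\end{theorem}

Two real waves, of equal or different energies, already rule out pinning unless their nodal lines touch exactly on the edge. One wave may also be enough:

\begin{corollary}\label{nondegenerate}
Let $V$ have one sign near the edge. Then the energies at which there is a non-scattering incident wave without zeros on $\Gamma$ form a discrete set. If there is even one such energy, then all the transmission eigenvalues of $V$ form a discrete set.
\end{corollary}

To see how irregular these potentials can be, let $D$ be any bounded simply connected domain, and let $G$ be its positive Green function with some fixed pole. Let $\Phi\geqslant0$ be smooth on $\left[0,\infty\right[$ and eventually constant, with $\Phi(0)=\Phi'(0)=0$ and $\Phi''>0$ in $\left]0,1\right[$. If $\Phi$ is flat enough at zero, then the zero extension $u$ of $\Phi(G)$ is $C^2$. For small $\lambda$ the wave $w=J_0(\sqrt\lambda\left|x\right|)$ is positive on $\overline D$, and it is not scattered by the Schr\"odinger potential
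\[V=\frac{\left(\Delta+\lambda\right)u}{w+u}.\]
This potential is positive in the part of $D$ near $\partial D$, and so Corollary \ref{nondegenerate} applies, whatever the shape of $D$ and the oscillations of $\Phi''$.

\subsection{The Friedrichs inequality}

We say that $V$ \emph{satisfies the Friedrichs inequality} if there are finitely many $g_1,\ldots,g_N\in\HH$ such that
\begin{equation}\label{friedrichs}
\left\|f\right\|\ll\left\|\Re f\right\|+\sum_{j=1}^N\bigl|\left\langle g_j\middle|f\right\rangle\bigr|
\end{equation}
for all polynomials $f$. Theorem \ref{main} is the conjunction of the next two results.

\begin{theorem}\label{waves-give-friedrichs}
Let $V$ have one sign near the edge. If its non-scattering waves are not pinned, then $V$ satisfies the Friedrichs inequality.
\end{theorem}

\begin{theorem}\label{friedrichs-gives-discreteness}
Let $V$ have one sign near the edge and satisfy the Friedrichs inequality. Then its transmission eigenvalues form a discrete set, and each has finite multiplicity.
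\end{theorem}

The inequality can also be checked without any reference to waves. Recall that a bounded domain $D$ is a John domain with centre $z_0$ and constant $c$ if each of its points can be joined to $z_0$ by a curve $\gamma$, parametrized by arc length from that point, with $\operatorname{dist}(\gamma(s),\partial D)\geqslant cs$.

\begin{corollary}\label{john}
Let $V$ have one sign near the edge. Suppose that $\left|V\right|\asymp\rho$ for a function $\rho\geqslant0$ whose superlevel sets $\left\{\rho>t\right\}$, for all small $t\in\mathbb R_+$, are John domains with a common centre and a common constant. Then the conclusion of Theorem \ref{friedrichs-gives-discreteness} holds.
\end{corollary}
\noindent No condition is placed here on how fast $\rho$ tends to zero.

\subsection{A Rellich type estimate with holomorphic weights}

Rellich's theorem confines a non-radiating wave to a disc. The next estimate says that, inside the disc, the wave is controlled by its source in every holomorphic weight.

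\begin{theorem}\label{estimate}
Let $\lambda\in\mathbb C$. If $u\in L^1(\mathbb R^2)$ vanishes outside $B$ and $\Delta u\in L^1(\mathbb R^2)$, then for every polynomial $F$,
\[\left\|Fu\right\|_{3/2}+\left\|F\,\nabla u\right\|_{3/2}\ll\bigl\|F\left(\Delta+\lambda\right)u\bigr\|_1.\]
The implicit constant depends only on $B$ and $\lambda$.
\end{theorem}

\section{Proof of Theorem \ref{estimate} via Cauchy transforms}

\begin{lemma}\label{dbar}
Let $M\in\mathbb R_+$. Suppose that $A\colon\mathbb R^2\longrightarrow\mathbb C^3$ vanishes outside $B$, that $A$ and $\dbar A$ are integrable, and that $|\dbar A|\leqslant M\left|A\right|+g$ with $g\geqslant0$ integrable. Then $\left\|A\right\|_{3/2}\ll\left\|g\right\|_1$, with a constant depending only on $B$ and $M$.
\end{lemma}

\paragraph{Proof.}
We have $A=\frac1{\pi z}\ast\dbar A$. Convolution with $1/z$ is bounded from $L^1(B)$ to $L^{3/2}(B)$ and from $L^{3/2}(B)$ to $L^2(B)$, and it is compact on $L^1(B)$. By the first of these facts, it is enough to prove that $\left\|A\right\|_1\ll\left\|g\right\|_1$.

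If this were false, there would be pairs $A_n$, $g_n$ with $\left\|A_n\right\|_1=1$ and $\left\|g_n\right\|_1\longrightarrow0$. Write $\dbar A_n=Q_nA_n+G_n$, where $Q_n$ is a measurable matrix with $\left|Q_n\right|\leqslant M$, and $\left|G_n\right|\leqslant g_n$. Along a subsequence, $A_n\longrightarrow A$ in $L^1$ and $Q_n\longrightarrow Q$ weak-$\ast$ in $L^\infty$. The limit $A$ is non-zero, vanishes outside $B$ and solves $\dbar A=QA$. Hence $A\in L^2$, and then $A\in H^1$.

For $\tau\in\mathbb R_+$ the operator $P=\dbar-\tau z/2$ satisfies $P^\ast P-PP^\ast=\tau$. Applied to $e^{\tau\left|z\right|^2/2}A$, this gives the Carleman inequality
\[\tau\int e^{\tau\left|z\right|^2}\left|A\right|^2\leqslant\int e^{\tau\left|z\right|^2}\bigl|\dbar A\bigr|^2\leqslant M^2\int e^{\tau\left|z\right|^2}\left|A\right|^2,\]
which is impossible for $\tau>M^2$.

\paragraph{Proof of Theorem \ref{estimate}.}
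Since $u$ is the logarithmic potential of $\Delta u$, its gradient is integrable. Put $A=\left\langle Fu,\,F\,\partial u,\,F\,\partial\overline u\right\rangle$. As $F$ is holomorphic,
\[\dbar A=\bigl\langle F\,\dbar u,\ \tfrac14F\,\Delta u,\ \tfrac14F\,\Delta\overline u\bigr\rangle.\]
Now $|\dbar u|=\left|\partial\overline u\right|$ and $\left|\Delta\overline u\right|=\left|\Delta u\right|$, and so
\[\bigl|\dbar A\bigr|\leqslant\left(1+\left|\lambda\right|\right)\left|A\right|+\bigl|F\left(\Delta+\lambda\right)u\bigr|.\]
Lemma \ref{dbar} finishes the proof, because $\left|Fu\right|+\left|F\,\nabla u\right|\ll\left|A\right|$.

\section{Proof of Theorem \ref{waves-give-friedrichs}}

\subsection{The enclosed points}

\begin{lemma}\label{enclosed}
For each compact $K\subseteq E$ there is a bounded function $\varepsilon_K$ on $\left[0,\infty\right[$, tending to zero at infinity, with the following property. If $\tau\geqslant0$, and $s\geqslant0$ is continuous in $E$ and satisfies $\Delta s\geqslant\tau^2s$ in the sense of distributions, then
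\[\max_Ks\leqslant\varepsilon_K(\tau)\int\limits_E\left|V\right|s.\]
\end{lemma}

\paragraph{Proof.}
Let $x\in K$, and let $U$ be as in the definition of an enclosed point. Both $U$ and the neighbourhood of $\partial U$ in which $\left|V\right|\geqslant c$ are contained in $E$. As $s$ is subharmonic, the mean value inequality and the maximum principle give
\[\sup_Us\leqslant\max_{\partial U}s\ll\int\limits_E\left|V\right|s.\]
If the disc of radius $2d$ around $x$ lies in $U$, and $\left|y-x\right|<d$, then comparison with the modified Bessel function $I_0(\tau\left|\cdot-y\right|)$ gives $s(y)\leqslant\sup_Us/I_0(\tau d)$. Finitely many such discs of radius $d$ cover $K$.

\bigbreak
In particular, for each compact $K\subseteq E$ and all polynomials $f$,
\begin{equation}\label{evaluation}
\max_K\left|f\right|\ll\left\|f\right\|.
\end{equation}

\subsection{A defect measure}

Suppose that $V$ does not satisfy the Friedrichs inequality. We shall show that its non-scattering waves are pinned. Taking for the $g_j$ longer and longer initial segments of an orthonormal basis of $\HH$, we find polynomials $f_n$ with
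\begin{equation}\label{sequence}
\left\|f_n\right\|=1,\qquad\left\|\Re f_n\right\|\longrightarrow0,\qquad f_n\longrightarrow0\text{ weakly in }\HH.
\end{equation}
After passing to a subsequence, $\left|V\right|\left|f_n\right|^2\mathrm dx$ converges weak-$\ast$ to a probability measure $\nu$ on $\supp V$. We fix a point $a\in\supp\nu$.

Suppose that \eqref{evaluation} holds for all compact subsets $K$ of some open set. Then evaluation at each point of this set is a bounded functional, so that $f_n\longrightarrow0$ there pointwise. By Montel's theorem the convergence is locally uniform, and so the set does not meet $\supp\nu$. Applying this to $E$, we find that $a\in\Gamma$.

Next, let $w$ be a non-scattering incident wave at some energy $\lambda$. The corresponding $v$ and $u$ are continuous, and $\left(\Delta+\lambda\right)u=\kappa Vv$. Theorem \ref{estimate} gives
\begin{equation}\label{wave-estimate}
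\left\|Fu\right\|_{3/2}+\left\|F\,\nabla u\right\|_{3/2}\ll\int\left|V\right|\left|v\right|\left|F\right|
\end{equation}
for all polynomials $F$. The right-hand side is $\ll\left\|F\right\|$. By the mean value inequality, \eqref{evaluation} therefore holds for the compact subsets of the open set $\left\{u\neq0\right\}$. It follows that
\begin{equation}\label{pointwise}
f_n\longrightarrow0\text{ in }\left\{u\neq0\right\},\qquad\text{and}\qquad w(a)=v(a).
\end{equation}

\subsection{Testing against squares}

In view of the second part of \eqref{pointwise}, it is enough to show that the real non-scattering total waves have a common nodal direction at $a$. Suppose that they do not. Each of them has only finitely many nodal directions, so there are finitely many waves $v_1,\ldots,v_J$ without a common one. Let $\zeta_j=c_j\left(z-a\right)^{m_j}$ be the monomial in the expansion \eqref{expansion} of $v_j$. The quotient $v_j/\zeta_j$ is bounded in $B$, and as $z\longrightarrow a$,
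\[\Re\frac{v_j}{\zeta_j}=\left(\frac{\Re\zeta_j}{\left|\zeta_j\right|}\right)^{\!2}+o(1).\]
The main term is a continuous function of the direction of $z-a$, and vanishes exactly in the nodal directions. Thus there is $\delta\in\mathbb R_+$ such that
\begin{equation}\label{positivity}
\sum_{j=1}^J\Re\frac{v_j}{\zeta_j}\geqslant\delta
\end{equation}
in a punctured neighbourhood of $a$. Choose $\chi\in C_{\mathrm c}^\infty(\mathbb R^2)$ with $\chi\geqslant0$ and $\chi(a)>0$, supported so close to $a$ that \eqref{positivity} holds and $V$ has one sign almost everywhere on its support.

Let $m=\max m_j$. In the closure of all polynomials in $\HH$, the closure of those divisible by $\left(z-a\right)^m$ has finite codimension. Since $f_n$ tends weakly to zero, its distance from the smaller subspace tends to zero. We may therefore assume that each $f_n$ is divisible by $\left(z-a\right)^m$. This changes neither \eqref{sequence} nor $\nu$, and \eqref{pointwise} remains valid.

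Fix $j$ and drop it from the notation. Then $F_n=f_n^2/\zeta$ is a polynomial, and
\[\int\left|V\right|\left|v\right|\left|F_n\right|\ll\left\|f_n\right\|^2=1.\]
By \eqref{wave-estimate}, the functions $F_nu$ and $F_n\nabla u$ are bounded in $L^{3/2}(B)$. They tend to zero almost everywhere, by \eqref{pointwise} and because $\nabla u=0$ almost everywhere in $\left\{u=0\right\}$. Hence they tend to zero in $L^1$. An integration by parts now gives
\[\kappa\int\chi\,V\,\frac v\zeta\,f_n^2=\int\chi\,F_n\left(\Delta+\lambda\right)u=-4\int F_n\,\partial u\,\dbar\chi+\lambda\int\chi\,F_nu\longrightarrow0.\]
Since $f_n^2=-\left|f_n\right|^2+2f_n\Re f_n$, it follows from \eqref{sequence} that
\[\int\chi\,V\,\frac{v_j}{\zeta_j}\left|f_n\right|^2\longrightarrow0\]
for each $j$. Take real parts, sum over $j$, and use \eqref{positivity} and the sign of $V$. The result is $\int\chi\,\mathrm d\nu=0$, which contradicts $a\in\supp\nu$.

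\section{Proof of Theorem \ref{friedrichs-gives-discreteness}}

\subsection{Semi-Fredholm operators}

We call a bounded operator between Banach spaces \emph{semi-Fredholm} if it has closed range and finite-dimensional kernel. We need the following standard facts; see Section 19.1 of \cite{Hormander} and Section IV.5 of \cite{Kato}, in particular Theorems 5.22, 5.26 and 5.31 there.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[I.] An operator $T$ is semi-Fredholm if and only if every bounded sequence $x_n$ for which $Tx_n$ converges has a convergent subsequence.
\item[II.] If the range of $T$ has finite codimension, then it is closed, and $T^\ast$ is semi-Fredholm. Finite codimension of the range survives compact perturbations.
\item[III.] If $T$ is semi-Fredholm and $C$ is compact, then $T+\lambda C$ is semi-Fredholm for all $\lambda\in\mathbb C$. Outside a discrete set of $\lambda$, the dimension of $\ker\left(T+\lambda C\right)$ equals its minimum over $\mathbb C$.
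\end{itemize}

\subsection{Spaces of sources and of waves}

Let $X$ be the space of integrable functions $T$ vanishing outside $B$ for which
\[\left\|T\right\|_X=\sup\left\{\int\left|f\right|\left|T\right|\,\middle|\,f\text{ a polynomial},\ \left\|f\right\|\leqslant1\right\}<\infty.\]
Constant polynomials give $\left\|T\right\|_1\ll\left\|T\right\|_X$, and Fatou's lemma shows that $X$ is complete. For $\psi\in\HH$ we have $\left\|V\psi\right\|_X\leqslant\left\|\psi\right\|$. By \eqref{evaluation}, $L^1(K)$ embeds continuously into $X$ for each compact $K\subseteq E$.

Let $Y$ be the space of integrable functions $u$ vanishing outside $B$ with $\Delta u\in X$, normed by $\left\|u\right\|_Y=\left\|\Delta u\right\|_X$. Theorem \ref{estimate} with $\lambda=0$ gives
\begin{equation}\label{Y-estimate}
\left\|fu\right\|_{3/2}+\left\|f\,\nabla u\right\|_{3/2}\ll\left\|f\right\|\left\|u\right\|_Y
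\end{equation}
for all polynomials $f$. In particular, $Y$ is complete and embeds into $X$ and into $W^{1,3/2}$. Both $X$ and $Y$ are invariant under complex conjugation.

\begin{lemma}\label{compact}
The natural mappings $Y\longrightarrow\HH$ and $Y\longrightarrow X$ are compact.
\end{lemma}

\paragraph{Proof.}
A bounded sequence in $Y$ has a subsequence converging in $L^3(B)$, by the Rellich--Kondrachov theorem. This proves the first claim. If the subsequence were not Cauchy in $X$, then suitable differences $y_j$ of its terms would be bounded in $Y$, would tend to zero in $L^3$, and would satisfy
\[\int\left|f_j\,y_j\right|\geqslant\varepsilon\]
for some $\varepsilon\in\mathbb R_+$ and some polynomials $f_j$ with $\left\|f_j\right\|\leqslant1$.

The sets $S_m=\bigcup_{i\leqslant m}\left\{\left|y_i\right|>1/m\right\}$ increase to a set $S\subseteq B$, outside which all the $y_j$ vanish. By \eqref{Y-estimate}, $\left\|f_jy_i\right\|_{3/2}\ll1$ uniformly in both $i$ and $j$. Thus, for fixed $m$, the $f_j$ are bounded in $L^{3/2}(S_m)$, and the integral of $\left|f_jy_j\right|$ over $S_m$ tends to zero. The integral over $S\setminus S_m$ is $\ll\left|S\setminus S_m\right|^{1/3}$ uniformly in $j$. For large $m$ this gives a contradiction.

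\bigbreak
For $\lambda\in\mathbb C$ we define
\[L_\lambda\colon Y\times\HH\longrightarrow X,\qquad L_\lambda(u,\psi)=\left(\Delta+\lambda\right)u-V\psi.\]
The next lemma is the only place where the Friedrichs inequality is used.

\begin{lemma}\label{range}
For every $\lambda\in\mathbb C$, the range of $L_\lambda$ is closed and has finite codimension.
\end{lemma}

\paragraph{Proof.}
By Lemma \ref{compact} and fact II, we only need to show that the range of $L_0$ has finite codimension. Let $\mathcal A$ be the closure of the polynomials in $\HH$. By \eqref{friedrichs} and fact I, the real-linear mapping $R\colon f\longmapsto\Re f$, from $\mathcal A$ to the real-valued elements of $\HH$, is semi-Fredholm.

Let $T\in X$ be real-valued. The functional $f\longmapsto\int T\,\Re f$ on polynomials has norm at most $\left\|T\right\|_X$, and so it extends to $\mathcal A$. Assume that the extension vanishes on $\ker R$; this imposes finitely many linear conditions on $T$. Since $R$ has closed range, there is then a real $\psi\in\HH$ such that
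\[\int\left(T+V\psi\right)\Re f=0\]
for all polynomials $f$. Thus $T+V\psi$ annihilates all harmonic polynomials. Expanding the logarithmic kernel around the centre of $B$, we see that the potential $u$ with $\Delta u=T+V\psi$ vanishes outside $B$. Hence $u\in Y$ and $T=L_0(u,\psi)$. A complex $T$ is split into its real and imaginary parts.

\subsection{A linear pencil}

The incident wave will be represented by an element $\ell$ of the dual space $X^\ast$, with the bilinear pairing. Such a functional defines an element $\ell_V\in\HH$ through
\[\ell(V\psi)=\int V\,\ell_V\,\psi,\qquad\psi\in\HH.\]
In $E$ it is represented by a function, again denoted by $\ell$, which is $\ll\left\|\ell\right\|_{X^\ast}$ on each compact subset. This function equals $\ell_V$ almost everywhere in $E\cap\left\{V\neq0\right\}$.

Define $\TT_\lambda\colon Y\times\HH\times X^\ast\longrightarrow X\times\HH\times Y^\ast$ by
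\[\TT_\lambda(u,\varphi,\ell)=\bigl\langle\left(\Delta+\lambda\right)u-V\varphi,\ \ \ell_V-\varphi+\kappa u,\ \ \ell\circ\left(\Delta+\lambda\right)\bigr\rangle.\]
The unknowns $\varphi$ and $\ell$ stand for $\kappa v$ and $\kappa w$. By Lemma \ref{compact}, $\TT_\lambda=\TT_0+\lambda C$ with $C$ compact.

Since $V$ has one sign near the edge, there are a compact set $K\subseteq E$ and a choice of sign such that $V=\pm\left|V\right|$ almost everywhere outside $K$. We fix both. For all $\psi\in\HH$,
\begin{equation}\label{sign}
\pm\int V\left|\psi\right|^2\geqslant\left\|\psi\right\|^2-2\int\limits_K\left|V\right|\left|\psi\right|^2.
\end{equation}

\begin{lemma}\label{semi-fredholm}
The operator $\TT_\lambda$ is semi-Fredholm for every $\lambda\in\mathbb C$.
\end{lemma}

\paragraph{Proof.}
Up to a compact operator, $\TT_\lambda$ is
\[\TT(u,\varphi,\ell)=\left\langle\Delta u-V\varphi,\ \ell_V-\varphi,\ \ell\circ\Delta\right\rangle.\]
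We apply fact I to $\TT$. Let $\left\langle u_n,\varphi_n,\ell_n\right\rangle$ be a bounded sequence whose image converges.

Choose $\chi\in C_{\mathrm c}^\infty(E)$ equal to $1$ on $K$. Multiplication by $\chi$ maps $H^2$ boundedly into $Y$, and so $\chi\,\Delta\ell_n$ converges in $H^{-2}$. The difference
\[\left(1-\Delta\right)(\chi\ell_n)+\chi\,\Delta\ell_n=\left(\chi+\Delta\chi\right)\ell_n-2\,\nabla\cdot\left(\ell_n\nabla\chi\right)\]
is bounded in $H^{-1}$ and supported in a fixed compact set, so it is precompact in $H^{-2}$. Hence $\chi\ell_n$ is precompact in $L^2$. Passing to a subsequence, we may assume that $\ell_n$ converges in $L^2(K)$. Then $\varphi_n$ converges in $L^2(K,\left|V\right|\mathrm dx)$.

Let $\left\langle u,\varphi,\ell\right\rangle$ be the difference of the terms with indices $n$ and $m$, and let $n,m\longrightarrow\infty$. Using the second, first and third components of $\TT$ in turn, we get
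\[\int V\left|\varphi\right|^2=\ell(V\overline\varphi)+o(1)=\ell(\Delta\overline u)+o(1)=o(1).\]
By \eqref{sign}, $\varphi_n$ converges in $\HH$. Consequently $u_n$ converges in $Y$, and $(\ell_n)_V$ converges in $\HH$. Thus $L_0^\ast\ell_n$ converges. The operator $L_0^\ast$ is semi-Fredholm by Lemma \ref{range}, and so $\ell_n$ has a convergent subsequence.

\subsection{Large negative energies}

For every $\lambda$, the kernel of $\TT_\lambda$ contains the subspace $0\times0\times\ker L_\lambda^\ast$.

\begin{lemma}\label{negative}
If $\lambda=-\sigma^2$ and $\sigma\in\mathbb R_+$ is large enough, then
\[\ker\TT_\lambda=0\times0\times\ker L_\lambda^\ast.\]
\end{lemma}

\paragraph{Proof.}
Let $\left\langle u,\varphi,\ell\right\rangle\in\ker\TT_\lambda$. It is enough to show that $u=0$ and $\varphi=0$. We have $u\in H^2$ and $\ell_V=\varphi-\kappa u$. Since $\lambda$ is real,
\begin{equation}\label{orthogonality}
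\int V\,\ell_V\,\overline\varphi=\ell\bigl(\left(\Delta+\lambda\right)\overline u\bigr)=0.
\end{equation}
In $E$ the function $\ell$ solves $\Delta\ell=\sigma^2\ell$, so that $\Delta\left|\ell\right|^2\geqslant2\sigma^2\left|\ell\right|^2$. For large $\sigma$, Lemma \ref{enclosed} and \eqref{sign} give
\begin{equation}\label{coercive}
\pm\int V\left|\ell_V\right|^2\geqslant\tfrac12\left\|\ell_V\right\|^2.
\end{equation}

Consider first the Schr\"odinger case. From $\left(\Delta-\sigma^2\right)u=V\varphi$ we get $\left\|u\right\|\ll\sigma^{-2}\left\|\varphi\right\|$, and hence $\left\|u\right\|\ll\sigma^{-2}\left\|\ell_V\right\|$ for large $\sigma$. By \eqref{orthogonality},
\[\int V\left|\ell_V\right|^2=-\int V\,\ell_V\,\overline u\ll\sigma^{-2}\left\|\ell_V\right\|^2.\]
Together with \eqref{coercive}, this gives $\ell_V=0$. Then $\varphi=0$, and $u=0$.

Consider next the acoustic case with the sign $+$. Here we have $V\ell_V=\Delta u-\sigma^2\left(1-V\right)u$, and \eqref{orthogonality} gives
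\[\int V\left|\ell_V\right|^2=\sigma^2\int V\,\ell_V\,\overline u=-\sigma^2\int\left(\left|\nabla u\right|^2+\sigma^2\left(1-V\right)\left|u\right|^2\right).\]
By \eqref{coercive} both sides vanish. Thus $u=0$ and $\ell_V=0$, and so $\varphi=0$.

Finally, consider the acoustic case with the sign $-$. The function $h=\ell+\lambda u$ in $E$ equals $\varphi$ where $V\neq0$, and it solves $\Delta h=\sigma^2\left(1-V\right)h$. Since $1-V$ has a positive lower bound, Lemma \ref{enclosed} applies to $\left|h\right|^2$ with $\tau\asymp\sigma$. So for large $\sigma$ we have $-\int V\left|\varphi\right|^2\geqslant\frac12\left\|\varphi\right\|^2$. On the other hand, \eqref{orthogonality} gives
\[\int V\left|\varphi\right|^2=\lambda\int u\left(\Delta+\lambda\right)\overline u=\sigma^2\int\left(\left|\nabla u\right|^2+\sigma^2\left|u\right|^2\right).\]
Again $\varphi=0$ and $u=0$.

\subsection{Counting dimensions}

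Write $d(\lambda)=\dim\ker\TT_\lambda$ and $d_0(\lambda)=\dim\ker L_\lambda^\ast$. By Lemmas \ref{compact}, \ref{range} and \ref{semi-fredholm}, fact III applies to both pencils. Thus both functions are finite, and each equals its minimum outside a discrete set. By Lemma \ref{negative} they agree on a half-line, and so
\[\min d=\min d_0.\]

Let $\lambda$ be a transmission eigenvalue, and let $u$ and $w$ be as in \eqref{transmission}. If $L_\lambda(y,\psi)=0$, then for every entire solution $h$ of $\left(\Delta+\lambda\right)h=0$,
\[\int V\psi\,h=\int h\left(\Delta+\lambda\right)y=0.\]
Passing to the limit in $\HH$ gives $\int V\psi\,w=0$. Therefore
\[\ell\bigl(L_\lambda(y,\psi)\bigr)=-\kappa\int V\psi\,w\]
defines a linear functional on the range of $L_\lambda$. The range is closed, so this functional is bounded by the open mapping theorem, and it extends to some $\ell\in X^\ast$. Taking $\psi=0$ gives $\ell\circ\left(\Delta+\lambda\right)=0$, and taking $y=0$ gives $\ell_V=\kappa w$. Thus, with $\varphi=\kappa\left(w+u\right)$,
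\[\left\langle u,\varphi,\ell\right\rangle\in\ker\TT_\lambda.\]

The mapping $\left\langle u,w\right\rangle\longmapsto\left\langle u,\varphi\right\rangle$ is linear and injective. Hence the multiplicity of $\lambda$ is at most $d(\lambda)-d_0(\lambda)$. In particular, it is finite, and
\[d(\lambda)\geqslant d_0(\lambda)+1>\min d_0=\min d.\]
This confines $\lambda$ to a discrete set. Theorem \ref{friedrichs-gives-discreteness} is proved, and with it Theorem \ref{main} and Corollary \ref{nondegenerate}.

\section{Proof of Corollary \ref{john}}

We use the solvability of the divergence equation in John domains \cite{ADM,DRS}. If $D$ is a bounded John domain and $g\in L^2(D)$ has mean zero, then $g=\nabla\cdot U$ for a vector field $U\in H_0^1(D)$ with $\left\|\nabla U\right\|_{L^2(D)}\ll\left\|g\right\|_{L^2(D)}$. The implicit constant depends only on the John constant, the diameter of $D$, and the distance from the centre to $\partial D$.

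Choose $t_0$ so that the hypothesis holds for $0<t\leqslant t_0$, and let $z_0$ be the common centre. The domains $D=\left\{\rho>t\right\}$ have uniformly bounded diameters and contain a fixed disc around $z_0$. The constants below are therefore independent of $t$.

Let $f$ be a polynomial, and let $g$ be $\Im f$ minus its mean over $D$. With $U$ as above, the Cauchy--Riemann equations give
\[\int\limits_Dg^2=-\int\limits_DU\cdot\nabla\Im f=\int\limits_D\left(\partial_1U_2-\partial_2U_1\right)\Re f\ll\left\|g\right\|_{L^2(D)}\left\|\Re f\right\|_{L^2(D)}.\]
As $g$ is harmonic, we also have $g(z_0)\ll\left\|g\right\|_{L^2(D)}$. Hence
\[\int\limits_D\left|f\right|^2\ll\int\limits_D\left|\Re f\right|^2+\left|f(z_0)\right|^2.\]
Integrating over $t\in\left]0,t_0\right]$ produces the weight $\min\left(\rho,t_0\right)\asymp\left|V\right|$, and so
\[\left\|f\right\|\ll\left\|\Re f\right\|+\left|f(z_0)\right|.\]
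The point $z_0$ is enclosed, and by \eqref{evaluation} evaluation at $z_0$ is a bounded functional. This is \eqref{friedrichs} with $N=1$, and Theorem \ref{friedrichs-gives-discreteness} applies.

\end{document}
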